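\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\mes}{\operatorname{mes}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[$p$-adic wavelet bases with irregular translations]
{On orthogonal $p$-adic wavelet bases\\ with irregular translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The field $\Q_p$ has no non-trivial discrete subgroups, so the translations in a $p$-adic wavelet system are a
matter of choice. For the customary choice, the set of fractional parts, Evdokimov and Skopina showed that
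band-limited orthogonal wavelet bases are modifications of the Haar basis. We prove that the choice is irrelevant.
The same conclusion holds for every dilation and for arbitrary relatively dense translation sets, which may differ
from one wavelet to another. In particular, a single unimodular Fourier multiplier turns all the wavelets into
Schwartz--Bruhat functions. The statement becomes false if band-limitedness or relative density is omitted, or if
$\Q_p$ is replaced by $\Q_p^2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

On the real line, and also on the Cantor and Vilenkin groups, the translations of a wavelet system usually run over
a lattice. No lattice is available in the field $\Q_p$ of $p$-adic numbers. One can either replace translations by
other operators, as in~\cite{BB}, or keep them and let them run over a set that is not a group.

The second way goes back to Kozyrev~\cite{K}, whose $p$-adic Haar basis uses the set
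$$
I_p=\Z[1/p]\cap[0,1)
$$
and dilations by the powers of $p$. Multiresolution analysis (MRA) was developed in the same setting~\cite{SS}, and
it proved to be very rigid. An orthogonal scaling test function can generate only the Haar MRA~\cite{AES}.
Evdokimov and Skopina~\cite{ES} then dispensed with the MRA. They proved that every band-limited orthonormal wavelet
basis is obtained from a standard Haar basis by finitely many regroupings and unitary changes of the generators, and
that the number of generators is a multiple of $p-1$. Later papers deal with wavelets without compact
support~\cite{E} and with biorthogonal systems~\cite{KS}.

The set $I_p$, however, has no intrinsic meaning in $\Q_p$. The Haar wavelets give a basis with any set of
representatives of $\Q_p/\Z_p$, for instance with the one built from Teichm\"uller digits. On the other hand, the
proof in~\cite{ES} rests on the identity
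$$
\Psi(x-1)=\sum_jA_j\Psi(p^{-j}x)
$$
for the vector $\Psi$ of generators, and this identity holds because $I_p$ is an interval of the real line. It is
thus natural to ask whether the rigidity belongs to the field or only to the set $I_p$. Could better translations
produce essentially new band-limited bases?

We show that they cannot. The theorem of~\cite{ES} remains true when each wavelet has its own translation set, about
which we assume only that it meets all balls of some fixed radius. The dilation may be any $a\in\Q_p$ with
$0<|a|_p<1$. When the translation sets are arbitrary sets of representatives of $\Q_p/\Z_p$, the number of wavelets
is a multiple of $|a|_p^{-1}-1$. As far as we know, no such classification was available for general translation
sets.

The main step is a theorem on orthonormal bases of translates, in which no dilation occurs. Its closest predecessor
is the solution of Fuglede's conjecture in $\Q_p$ by Fan, Fan, Liao and Shi~\cite{FFLS} (see also~\cite{F}). That
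work treats one function and one translation set, and we borrow from it the use of Galois conjugation. In a wavelet
basis several functions with different translation sets overlap in frequency, and their contributions may cancel.
This leads to a functional equation
$$
\sum_iK_i(x,y)F_i(x+y)=0
$$
with measurable functions $F_i$ and kernels $K_i$ of finite rank. Over the reals it has many solutions, coming from
addition theorems. We prove that over $\Q_p$ it has only trivial ones. Once the wavelets have been reduced to test
functions, we finish with a position-dependent version of the splitting procedure of~\cite{ES}.

Section~\ref{s2} fixes the notation, and Section~\ref{s3} gives the definitions and states the results. The
functional equation, its consequences for systems of translates, and the case of test functions are treated in
Section~\ref{s4}. Theorems~\ref{t1}--\ref{t4} are proved in Section~\ref{s5}.

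\section{Notations and basic facts}
\label{s2}

For $p$-adic analysis we refer to~\cite{VVZ}. We write $|\cdot|_p$ for the $p$-adic norm, $\Z_p$ for the ring of
$p$-adic integers, $\Z_p^\times$ for its group of units, and $\{x\}_p\in I_p$ for the fractional part of $x$. The
Haar measure is normalized by $\mes\Z_p=1$. The indicator of a set $A$ is $1_A$.

The values of the character $\chi(x)=e^{2\pi i\{x\}_p}$ are the roots of unity of $p$-power order. For every
$\gamma\in\Z_p^\times$, the field generated by these roots over $\Q$ has an automorphism $\sigma_\gamma$ such that
\begin{equation}
\label{gal}
\sigma_\gamma(\chi(x))=\chi(\gamma x),\quad x\in\Q_p.
\end{equation}

The Fourier transform $\widehat f(\xi)=\int f(x)\chi(\xi x)\,dx$ is unitary on $L_2(\Q_p)$. It maps the space $\cD$
of test (locally constant, compactly supported) functions onto itself. For a measurable set $\Omega$, let
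$H(\Omega)$ be the space of all $f\in L_2(\Q_p)$ with $\widehat f=0$ a.e. outside $\Omega$. A function is {\em
band-limited} if it lies in $H(\Omega)$ for a bounded $\Omega$. Equivalently, it is {\em periodic}, that is,
constant on all balls of some fixed radius.

A set $\Lambda\subset\Q_p$ is {\em relatively dense} if it meets all balls of some fixed radius. It is {\em
uniformly discrete} if the distances between its distinct points are bounded away from zero.

Throughout the paper we fix $a\in\Q_p$ with $0<|a|_p<1$ and put $q=|a|_p^{-1}$. The unitary operators
$$
T_bf(x)=f(x-b),\qquad Df(x)=q^{1/2}f(x/a)
$$
satisfy
$$
DT_b=T_{ab}D,\qquad \widehat{T_bf}(\xi)=\chi(b\xi)\widehat f(\xi),\qquad
\widehat{Df}(\xi)=q^{-1/2}\widehat f(a\xi).
$$
The Haar MRA consists of the spaces $V_m=H(a^{-m}\Z_p)=D^mV_0$, $m\in\Z$. The elements of $V_m$ are the functions
in $L_2(\Q_p)$ that are constant on the cosets of $a^m\Z_p$. We put $W_m=V_{m+1}\ominus V_m$ and
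$$
\theta_s(x)=\chi(sx/q)1_{\Z_p}(x),\quad s=1,\dots,q-1.
$$
The functions $T_c\theta_s$ with $c\in I_p$ form an orthonormal basis of $W_0$.

By a {\em multiplier} we mean a measurable function $u$ such that $|u(\xi)|=1$ and $u(a\xi)=u(\xi)$ a.e. The
operator $M_u$ given by $\widehat{M_uf}=u\widehat f$ is unitary. It commutes with $D$ and with all $T_b$, and it
preserves each $V_m$.

\section{Main results}
\label{s3}

A {\em collection} of rank $r$ is a family $\Psi$ of pairs $(\psi_\nu,\Lambda_\nu)$, $\nu=1,\dots,r$, where
$\psi_\nu\in L_2(\Q_p)$ and $\Lambda_\nu$ is a non-empty subset of $\Q_p$. We call the $\psi_\nu$ the {\em wavelets}
and the $\Lambda_\nu$ the {\em translation sets} of $\Psi$.

\begin{definition}
The {\em wavelet system} generated by $\Psi$ is the family
$$
D^jT_b\psi_\nu,\qquad j\in\Z,\quad b\in\Lambda_\nu,\quad \nu=1,\dots,r.
$$
If this indexed family is an orthonormal basis of $L_2(\Q_p)$, we say that $\Psi$ generates an {\em orthonormal
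wavelet basis} (ONWB).
\end{definition}

For a multiplier $u$, the pairs $(M_u\theta_s,I_p)$, $s=1,\dots,q-1$, form a collection $\Theta_u$ generating an
ONWB. Its wavelets lie in $W_0$ and are eigenfunctions of $T_1$. We call $\Theta_u$ a {\em standard Haar
collection}. The collection $\Theta$ corresponding to $u=1$ is the {\em basic} one.

The next definition is that of~\cite{ES}, with the translation sets taken into account.

\begin{definition}
Two collections are {\em wavelet equivalent} if they can be joined by a finite chain of collections generating
ONWBs, each step of which is of one of the following kinds:
\begin{itemize}
\item[(i)] the wavelet system, as a set, does not change;
\item[(ii)] a unitary matrix is applied to several wavelets that have the same translation set.
\end{itemize}
\end{definition}

\begin{example}
Let $J$ be any non-empty proper subset of $I_p$. In $\Theta$, replace the pair $(\theta_1,I_p)$ by the two pairs
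$(\theta_1,I_p\setminus J)$ and $(D\theta_1,aJ)$. This is a step of the first kind. Along the intersection of the
two new translation sets, one may then replace $\theta_1$ and $D\theta_1$ by $(\theta_1\pm D\theta_1)/\sqrt2$. So the
translation sets of an ONWB need not have any algebraic structure, and the basis may look different at different
places.
\end{example}

Steps of both kinds preserve band-limitedness. Hence this property is necessary for equivalence to a standard Haar
collection. Our main theorem says that it is sufficient.

\begin{theo}
\label{t1}
Let a collection $\Psi$ with band-limited wavelets and relatively dense translation sets generate an ONWB. Then there
is a multiplier $u$ such that all $M_u^{-1}\psi_\nu$ are test functions with zero integral, and $\Psi$ is wavelet
equivalent to the standard Haar collection $\Theta_u$. If the wavelets are also compactly supported, then $\Psi$ is
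wavelet equivalent to $\Theta$.
\end{theo}

In this generality the rank is not restricted by any congruence, since a translation set can be cut into pieces. A
restriction appears when the translation sets are normalized.

\begin{theo}
\label{t2}
Let a collection of rank $r$ with band-limited wavelets generate an ONWB. If each $\Lambda_\nu$ is a complete set of
representatives of $\Q_p/\Z_p$, then $q-1$ divides $r$.
\end{theo}

If $a=p$ and $\Lambda_\nu=I_p$ for all $\nu$, then every translation set in the chain we construct equals $I_p$.
Thus Theorems 1 and 2 of~\cite{ES} are obtained as special cases.

Both theorems are derived from the following statement about translates.

\begin{theo}
\label{t3}
Let the functions $T_bg_\alpha$, where $b\in\Lambda_\alpha$ and $\alpha$ runs over a finite or countable set, form an
orthonormal basis of $H(\Omega)$ for some measurable $\Omega\subset\Q_p$. Suppose that for each $\alpha$ the function
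$g_\alpha$ is band-limited, the set $\Lambda_\alpha$ is relatively dense, and
$\widehat g_\alpha\widehat g_\beta=0$ a.e. for all but finitely many $\beta$. Then every product
$\widehat g_\alpha\overline{\widehat g_\beta}$ coincides a.e. with a test function.
\end{theo}

For one function $g$ with $\widehat g=c1_\Omega$, the conclusion is that the spectral set $\Omega$ is compact and open
up to a null set. This case is known, and without the boundedness of $\Omega$; see~\cite{FFLS}.

Finally, we show that the hypotheses of Theorem~\ref{t1} cannot be omitted.

\begin{theo}
\label{t4}
\begin{itemize}
\item[(1)] For $a=p$ there is an ONWB with compactly supported wavelets and translation sets $I_p$ whose collection is
not wavelet equivalent to any $\Theta_u$.
\item[(2)] For every $a$ there is an ONWB with band-limited wavelets, and with all translation sets but one relatively
dense, whose collection is not wavelet equivalent to any $\Theta_u$.
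\item[(3)] The space $L_2(\Q_p^2)$ has an ONWB with dilation $p$, translation set $I_p^2$ and band-limited wavelets,
one of which is not the image of a test function under any unimodular Fourier multiplier.
\end{itemize}
\end{theo}

In the example for (2), the Fourier transform of one wavelet does not vanish near the origin. We do not know whether
relative density in Theorem~\ref{t1} can be replaced by the assumption that all $\widehat\psi_\nu$ vanish near the
origin. We also leave open the classification of ONWBs that are not band-limited.

\section{Auxiliary results}
\label{s4}

We call measurable functions $v_1,\dots,v_n$ {\em independent on} a set $A\subset\Q_p$ if each of their non-trivial
linear combinations is non-zero a.e. on $A$. A compact set $A$ of positive measure is {\em regular} for a finite
family of functions if their restrictions to $A$ are continuous, and each of their linear combinations is either
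identically zero on $A$ or non-zero a.e. on $A$. In that case any basis of the span of the restrictions is
independent on $A$.

\begin{lem}
\label{l1}
Given finitely many measurable functions on $\Q_p$, every measurable set is, up to a null set, an at most countable
union of sets regular for them.
\end{lem}

{\bf Proof.} By exhaustion, it is enough to find one regular subset in a given set of positive measure. By Lusin's
theorem there are compact subsets of positive measure on which the functions are continuous. Among them choose a set
$A$ for which the span of the restrictions has the least dimension. If a linear combination vanishes on a subset of
$A$ of positive measure, then its zero set in $A$ is again such a compact set. By minimality, the combination
vanishes on all of $A$. $\Diamond$

\medskip
A {\em kernel of finite rank} is a function on $\Q_p^2$ of the form $\sum_{i=1}^nf_i(x)g_i(y)$, with measurable
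complex-valued $f_i$ and $g_i$. These kernels form a translation-invariant algebra. The next lemma shows that there
are no non-trivial rational addition theorems on $\Q_p$.

\begin{lem}
\label{l2}
Let $K$, $L$ be kernels of finite rank and let $F$ be a measurable function. Suppose that
$$
L(x,y)\ne0,\qquad F(x+y)=\frac{K(x,y)}{L(x,y)}
$$
on a set $E\subset\Q_p^2$ of positive measure. Then $F(x+y)$ is constant on a subset of $E$ of positive measure.
\end{lem}

{\bf Proof.} Assume the contrary. The functions
$$
Q_{x,x'}=K(x',\cdot)L(x,\cdot)-K(x,\cdot)L(x',\cdot),\quad x,x'\in\Q_p,
$$
lie in the span of a fixed finite family of measurable functions. Using Lemma~\ref{l1} and Lusin's theorem, we shrink
$E$ so that it is compact, $L$ is continuous on it, and $E\subset X\times Y$, where $X$ is a ball and $Y$ is regular
for that family. Consider the span of the family on $Y$, with the uniform norm. Its unit sphere is compact, hence
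equicontinuous. Since no element of the sphere vanishes on a set of positive measure, compactness also gives
\begin{equation}
\label{small}
\lim_{\gamma\to0}\ \sup_{\|Q\|=1}\mes\{y\in Y:\ |Q(y)|\le\gamma\}=0.
\end{equation}

Choose $(x,y)\in E$ and $s,t\in p^n\Z_p$ independently and uniformly at random, and put
$$
\varphi(s)=F(x+y+s)-F(x+y).
$$
At most countably many level sets of $F$ have positive measure. By our assumption, $x+y$ almost surely belongs to none
of them. Therefore $\varphi(s)\ne0$ almost surely.

Let $n\to\infty$. Translations are continuous in $L_1(\Q_p^2)$, so with probability tending to $1$ the points
$(x+s,y)$, $(x,y+t)$ and $(x+s,y+t)$ belong to $E$. When they do, we have, with $Q=Q_{x,x+s}$,
$$
\varphi(s)=\frac{Q(y)}{L(x,y)L(x+s,y)},\qquad
\varphi(s+t)-\varphi(t)=\frac{Q(y+t)}{L(x,y+t)L(x+s,y+t)}.
$$
In particular, $\|Q\|\ne0$ almost surely on this event. The function $Q$ does not depend on the choice of $y$. By
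Fubini's theorem and~\eqref{small}, the probability that $\|Q\|\ne0$ and $|Q(y)|\le\gamma\|Q\|$ tends to zero with
$\gamma$, uniformly in $n$. Together with equicontinuity, this shows that $Q(y+t)/Q(y)\to1$ in probability. The
kernel $L$ is uniformly continuous and bounded away from zero on $E$. Hence
\begin{equation}
\label{add}
\frac{\varphi(s+t)-\varphi(t)}{\varphi(s)}\to1\quad\text{in probability.}
\end{equation}

Put $c_k=\varphi(t+ks)/\varphi(s)$ for $k=0,\dots,9$. Since $p^n\Z_p$ is a group, each pair $(s,t+ks)$ has the same
distribution as $(s,t)$. So by~\eqref{add}, with probability tending to $1$,
$$
\operatorname{Re}(c_{k+1}-c_k)>1/2,\quad k=0,\dots,8.
$$
In that case at most four of the numbers $c_k$ satisfy $|c_k|\le1$. Thus the expected number of such $k$ is at most
$4+o(1)$. On the other hand, $s$ and $t+ks$ are identically distributed and independent of each other and of $(x,y)$.
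By symmetry, $|c_k|\le1$ with probability at least $1/2$. So the expected number is at least $5$, a contradiction.
$\Diamond$

\medskip
We pass to longer relations by the shortening argument familiar from Artin's proof of the independence of characters.

\begin{lem}
\label{l3}
Let $F_1,\dots,F_n$ be independent on $A$, and let $K_1,\dots,K_n$ be kernels of finite rank. Let $E\subset\Q_p^2$ be a
measurable set on which $x+y\in A$. If
\begin{equation}
\label{fe}
\sum_{i=1}^nK_i(x,y)F_i(x+y)=0\quad\text{a.e. on }E,
\end{equation}
then every $K_i$ vanishes a.e. on $E$.
\end{lem}

{\bf Proof.} We use induction on $n$, the case $n=0$ being trivial. Suppose that the conclusion fails. After
renumbering and shrinking $E$, we may assume that $E$ is bounded and has positive measure, that $K_1\ne0$ on $E$, and
that the ratios $K_i/K_1$ are bounded on $E$.

Fix $t\in\Q_p$. Put $K_i^t(x,y)=K_i(x+t,y-t)$, and let $E_t$ be the set of $(x,y)\in E$ with $(x+t,y-t)\in E$.
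Eliminating $F_1$ from~\eqref{fe} and its translate, we get
$$
\sum_{i=2}^n(K_1^tK_i-K_1K_i^t)(x,y)\,F_i(x+y)=0\quad\text{a.e. on }E_t.
$$
By the induction hypothesis, $K_i/K_1=K_i^t/K_1^t$ a.e. on $E_t$. This holds for every $t$. By Fubini's theorem,
$K_i/K_1$ is therefore a.e. constant on almost every section $E\cap\{x+y=z\}$. So $K_i/K_1=H_i(x+y)$ a.e. on $E$,
where the measurable function $H_i(z)$ is the mean value over the section.

Applying Lemma~\ref{l2} to $H_2,\dots,H_n$ in turn, we find a subset of $E$ of positive measure on which all the
ratios $K_i/K_1$ are constants $c_i$. By~\eqref{fe}, the function $F_1+c_2F_2+\dots+c_nF_n$ vanishes on a subset of $A$
of positive measure. This contradicts independence. $\Diamond$

\medskip
In the next three statements, $\Lambda_1,\dots,\Lambda_J$ are uniformly discrete sets. For a ball $B$ and
$\eta\in\Q_p$, put
$$
P_B(\eta)=\Big(\sum_{b\in\Lambda_\alpha\cap B}\chi(b\eta)\Big)_{\alpha=1}^J\in\C^J.
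$$
Let $\cP_n(\eta)$ be the span of the vectors $P_B(\eta)$ over all balls $B$ of radius $p^n$. For $e,P\in\C^J$ we write
$e\cdot P=\sum_\alpha e_\alpha P_\alpha$.

The following lemma is a vector version of the fact that the zero set of the Fourier transform of a uniformly discrete
set is a union of spheres~\cite[Proposition~2.9]{FFLS}.

\begin{lem}
\label{l4}
For every $k\in\Z$ there is $N$ such that $\cP_n(\eta)=\cP_N(\eta)$ whenever $n\ge N$ and $|\eta|_p=p^k$.
\end{lem}

{\bf Proof.} A ball of radius $p^{n+1}$ is a disjoint union of balls of radius $p^n$, so
$\cP_{n+1}(\eta)\subset\cP_n(\eta)$. For fixed $\eta$ this sequence stabilizes. By~\eqref{gal}, we have
$P_B(\gamma\eta)=\sigma_\gamma(P_B(\eta))$ for $\gamma\in\Z_p^\times$. A field automorphism preserves the vanishing of
minors, so $\dim\cP_n(\eta)$ depends only on $n$ and $|\eta|_p$. Hence the stabilization occurs at the same index on
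the whole sphere. $\Diamond$

\medskip
An integrable periodic function $k=(k_1,\dots,k_J):\Q_p\to\C^J$ will be called a {\em relation} if
\begin{equation}
\label{rel}
\sum_{\alpha=1}^J\sum_{b\in\Lambda_\alpha}k_\alpha(b-y)=0,\quad y\in\Q_p.
\end{equation}
The series converges absolutely because the sets $\Lambda_\alpha$ are uniformly discrete. The next lemma is a variant
of Wiener's local division argument.

\begin{lem}
\label{l5}
Let $\eta\in\Q_p$, and let relations $k^1,\dots,k^l$ take values in a subspace $\cK\subset\C^J$. If the vectors
$e^i=\widehat{k^i}(-\eta)$ form a basis of $\cK$, then $\cK\cdot\cP_n(\eta)=0$ for all large $n$.
\end{lem}

{\bf Proof.} Write $k^i(x)\chi(-x\eta)=\sum_jm_{ij}(x)e^j$. The functions $m_{ij}$ are integrable and
$\int m_{ij}=\delta_{ij}$. Let $n$ be so large that
$$
\varepsilon:=\sum_{i,j}\int_{|x|_p>p^n}|m_{ij}(x)|\,dx<\frac12.
$$
For balls $B$ of radius $p^n$ put $w_j(B)=e^j\cdot P_B(\eta)$. The number $w=\sup_{j,B}|w_j(B)|$ is finite. Multiply
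identity~\eqref{rel} for $k^i$ by $\chi(y\eta)$ and integrate over $y\in B$. This gives
$$
\sum_j\sum_{B'}w_j(B')\int_{B'-B}m_{ij}(x)\,dx=0,
$$
where $B'$ runs over the balls of radius $p^n$. The terms with $B'=B$ add up to $w_i(B)$ with an error of at most
$\varepsilon w$. The other terms contribute at most $\varepsilon w$. Thus $w\le2\varepsilon w$, and $w=0$. $\Diamond$

\medskip
We can now show that the part of a Parseval identity coming from a large ball is invariant under bounded
translations.

\begin{prop}
\label{p1}
Let $g_1,\dots,g_J\in L_2(\Q_p)$, and let $\Omega$ be a bounded measurable set such that
\begin{equation}
\label{pars}
\sum_{\alpha=1}^J\sum_{b\in\Lambda_\alpha}\langle h,T_bg_\alpha\rangle\langle T_bg_\alpha,h'\rangle
=\langle h,h'\rangle,\quad h,h'\in H(\Omega).
\end{equation}
For a ball $B$ put
$$
R_Bh=\sum_{\alpha=1}^J\sum_{b\in\Lambda_\alpha\cap B}\langle h,T_bg_\alpha\rangle T_bg_\alpha.
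$$
Then for every $l\in\Z$ there is $N$ such that
$$
\langle R_BT_th,h'\rangle=\langle T_tR_Bh,h'\rangle
$$
for all $h,h'\in H(\Omega)$, all $t$ with $|t|_p\le p^l$, and all balls $B$ of radius at least $p^N$.
\end{prop}

{\bf Proof.} The points $\eta\in\Omega-\Omega$ with $|\eta|_p>p^{-l}$ lie on finitely many spheres. Choose $N$ as in
Lemma~\ref{l4} for all these spheres, and let $B$ have radius at least $p^N$. Put
$\kappa(\xi,\xi')=\big(\widehat g_\alpha(\xi)\overline{\widehat g_\alpha(\xi')}\big)_{\alpha=1}^J$. Then
\begin{multline*}
\langle(R_BT_t-T_tR_B)h,h'\rangle\\
=\int_\Omega\int_\Omega\big(\chi(t\xi')-\chi(t\xi)\big)\,\kappa(\xi,\xi')\cdot P_B(\xi-\xi')\,
\widehat h(\xi')\overline{\widehat{h'}(\xi)}\,d\xi'\,d\xi.
\end{multline*}
The first factor vanishes when $|\xi-\xi'|_p\le p^{-l}$. Apply Lemma~\ref{l1} to the intersections of $\Omega$ with the
balls of radius $p^{-l}$. We see that it suffices to prove
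\begin{equation}
\label{goal}
\kappa(\xi,\xi')\cdot P_B(\xi-\xi')=0\quad\text{a.e. on }A\times A',
\end{equation}
where $A,A'\subset\Omega$ are regular for $\widehat g_1,\dots,\widehat g_J$ and lie in different balls of radius
$p^{-l}$.

Write
$$
\widehat g_\alpha=\sum_ic_{\alpha i}v_i\ \text{ on }A,\qquad
\overline{\widehat g_\alpha}=\sum_jc'_{\alpha j}v'_j\ \text{ on }A',
$$
where the $v_i$ are continuous and independent on $A$, and the $v'_j$ are continuous and independent on $A'$. If one of
these families is empty, there is nothing to prove. Let $\cK$ be the span of the vectors
$e^{ij}=(c_{\alpha i}c'_{\alpha j})_{\alpha=1}^J$. On $A\times A'$ we have
\begin{equation}
\label{kap}
\kappa(\xi,\xi')=\sum_{i,j}v_i(\xi)v'_j(\xi')e^{ij}\in\cK.
\end{equation}

Put $A_\eta=\{\xi'\in A':\ \xi'+\eta\in A\}$ and $O=\{\eta:\ \mes A_\eta>0\}$. Call $\eta\in O$ {\em good} if the
products $v_i(\cdot+\eta)v'_j$ are linearly independent in $L_2(A_\eta)$. We claim that almost every $\eta\in O$ is
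good. Otherwise the Gram matrix of these products, which is a measurable function of $\eta$, is singular on a set
$O'\subset O$ of positive measure. On $O'$ we can then choose measurably the coefficients $d_{ij}(\eta)$ of a
non-trivial linear dependence. The set
$$
E=\{(x,y):\ x\in A,\ x+y\in A',\ -y\in O'\}
$$
has positive measure, and
$$
\sum_j\Big(\sum_iv_i(x)d_{ij}(-y)\Big)v'_j(x+y)=0\quad\text{a.e. on }E.
$$
By Lemma~\ref{l3}, all the inner sums vanish a.e. on $E$. Fixing a suitable $y$, we obtain a non-trivial combination of
the $v_i$ that vanishes on a subset of $A$ of positive measure. This contradiction proves the claim.

For $f\in L_2(A')$ define the $\cK$-valued function
$$
k(x)=\int_A\int_{A'}\kappa(\xi,\xi')f(\xi')\chi\big(x(\xi-\xi')\big)\,d\xi'\,d\xi.
$$
Each component of $k$ is a product of two band-limited functions from $L_2(\Q_p)$, so $k$ is integrable and periodic.
Let $\widehat h=f$ (extended by zero) and $\widehat{h'}=1_A$. Then
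$$
k_\alpha(b-y)=\langle T_yh,T_bg_\alpha\rangle\langle T_bg_\alpha,T_yh'\rangle.
$$
Since $A\cap A'=\emptyset$, identity~\eqref{pars} shows that $k$ is a relation. By Fourier inversion,
$$
\widehat k(-\eta)=\int_{A_\eta}\kappa(\xi'+\eta,\xi')f(\xi')\,d\xi'.
$$
This holds for every $\eta$, both sides being continuous.

Let $\eta$ be good. By~\eqref{kap}, every vector of $\cK$ equals $\widehat k(-\eta)$ for a suitable $f$.
Lemma~\ref{l5} gives $\cK\cdot\cP_n(\eta)=0$ for large $n$, and hence, by the choice of $N$, for all $n\ge N$. The
difference $\xi-\xi'$ is good for almost every $(\xi,\xi')\in A\times A'$. So~\eqref{goal} follows
from~\eqref{kap}. $\Diamond$

\medskip
It remains to treat test functions. Here nothing has to be assumed about the translation sets. The step that raises
the low-frequency part of the generators by one level is taken from~\cite{ES}; we perform it separately in each unit
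ball.

\begin{prop}
\label{p2}
Let a collection $\Psi$ of rank $r$ generate an ONWB, and let its wavelets be test functions with zero integral. Then
\begin{itemize}
\item[(1)] $\Psi$ is wavelet equivalent to $\Theta$;
\item[(2)] if each $\Lambda_\nu$ is a complete set of representatives of $\Q_p/\Z_p$, then $q-1$ divides $r$.
\end{itemize}
\end{prop}

{\bf Proof.} Let $U_m$ be the space of functions in $V_m$ that are supported in $\Z_p$ and have zero integral. Choose
$n\ge0$, and then $m\ge1$, so that all $D^n\psi_\nu$ belong to $U_m$. Translations by $\Z_p$ preserve $U_m$, and each
function in $U_m$ has only finitely many such translates.

Call a family $(E_c)_{c\in I_p}$ of subspaces of $U_m$ {\em admissible} if it contains only finitely many different
spaces and
$$
L_2(\Q_p)=\bigoplus_{j\in\Z}D^j\cE,\qquad\text{where}\quad\cE=\bigoplus_{c\in I_p}T_cE_c.
$$
Choose an orthonormal basis in each $E_c$, using finitely many functions in all. Attach to each of these functions the
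set of those $c$ for which it is used. This gives a collection generating an ONWB. Two such choices give wavelet
equivalent collections. Indeed, we can cut $I_p$ into finitely many parts on which both choices are constant, and apply
a unitary matrix on each part. So an admissible family determines an equivalence class.

The class of $\Theta$ is determined by the family $E_c=U_1$. The class of $\Psi$ is determined by the family in which
$E_c$ is spanned by the orthonormal functions
\begin{equation}
\label{init}
T_{b-c}D^n\psi_\nu,\qquad b\in a^n\Lambda_\nu\cap(c+\Z_p),\quad\nu=1,\dots,r.
\end{equation}

For an admissible family put $Z=\bigoplus_{j<0}D^j\cE$. We have $\cE\subset V_m$, and $D^j\cE\perp V_0$ for $j\ge0$.
Therefore
\begin{equation}
\label{Z}
V_0\subset Z\subset V_{m-1},\qquad DZ=Z\oplus\cE.
\end{equation}
Let $E'_c=E_c\cap V_{m-1}$ and $\cE'=\bigoplus_cT_cE'_c=\cE\cap V_{m-1}$. Observe that $DE'_c\subset U_m$ and
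$$
DT_cE'_c=T_{c'}\big(T_{ac-c'}DE'_c\big),\qquad\text{where}\quad c'=\{ac\}_p.
$$
Hence the space $\widetilde\cE=(\cE\ominus\cE')\oplus D\cE'$ also comes from an admissible family. If the bases of the
$E_c$ are adapted to the subspaces $E'_c$, the two families give the same wavelet system. So they determine the same
class. By~\eqref{Z}, the space $Z$ of the new family is
$$
\widetilde Z=Z\oplus\cE'=DZ\cap V_{m-1}.
$$
Thus $V_k\subset Z$ with $k<m-1$ implies $V_{k+1}\subset\widetilde Z$. After $m-1$ steps we have $Z=V_{m-1}$, so that
$\cE=DZ\ominus Z=W_{m-1}$. The final family does not depend on the initial one, and (1) follows.

To prove (2), return to the family~\eqref{init}. The space $Z^\perp$ has the orthonormal basis
$$
T_bD^j\psi_\nu,\qquad j\ge n,\quad b\in a^j\Lambda_\nu,\quad\nu=1,\dots,r,
$$
and each of these functions is supported in $b+\Z_p$. So $Z$ is the orthogonal sum of the spaces $Z_B=Z\cap L_2(B)$
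over the unit balls $B$. Moreover, $L_2(B)\ominus Z_B$ is spanned by the basis functions with $b\in B$. By the
hypothesis, there are exactly $q^j$ of them for given $j$ and $\nu$.

Let $\Pi$ be the orthogonal projection onto $V_m$. It commutes with translations and preserves $L_2(B)$. The space
$V_m\cap L_2(B)$ has dimension $q^m$ and contains $Z_B$. Computing the trace of $\Pi$ on $L_2(B)$, we obtain
$$
q^m=\dim Z_B+\sum_{j\ge n}\sum_{\nu=1}^rq^j\|\Pi D^j\psi_\nu\|^2.
$$
So $d=\dim Z_B$ does not depend on $B$. Now intersect both sides of $DZ=Z\oplus\cE$ with $L_2(\Z_p)$ and compare
dimensions. We get $qd=d+rq^n$, and hence $q-1$ divides $r$. $\Diamond$

\medskip
Suppose that $a=p$ and $\Lambda_\nu=I_p$ for all $\nu$. Since $p^nI_p=\{0,\dots,p^n-1\}+I_p$, none of the families in
this proof depends on $c$. So only the translation set $I_p$ occurs, as was claimed in Section~\ref{s3}.

\section{Proof of main results}
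\label{s5}

{\bf Proof of Theorem~\ref{t3}.} Each $g_\alpha$ is periodic and its translates by $\Lambda_\alpha$ are orthonormal, so
$\Lambda_\alpha$ is uniformly discrete. Fix $\alpha$ and $\beta$, and let $\Omega_0$ be the set where
$\widehat g_\alpha\ne0$ or $\widehat g_\beta\ne0$. Up to a null set, it is a bounded subset of $\Omega$. Only finitely
many generators are not orthogonal to $H(\Omega_0)$, and $g_\alpha$, $g_\beta$ are among them. These generators
satisfy~\eqref{pars} on $H(\Omega_0)$. Choose $l$ so that $\Lambda_\alpha$ meets every ball of radius $p^l$, and take
$N\ge l$ as in Proposition~\ref{p1}.

Fix $b'\in\Lambda_\beta$, and let $B$ be the ball of radius $p^N$ containing $b'$. Let $|x|_p>p^N$. We can write
$b'+x=b+t$ with $b\in\Lambda_\alpha$ and $|t|_p\le p^l$. Then $b\notin B$. The functions $h=T_bg_\alpha$ and
$h'=T_{b'}g_\beta$ belong to $H(\Omega_0)$. By orthonormality, $R_B$ is an orthogonal projection with $R_Bh=0$ and
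$R_Bh'=h'$. Therefore
$$
\langle T_xg_\alpha,g_\beta\rangle=\langle T_th,h'\rangle=\langle R_BT_th,h'\rangle=\langle T_tR_Bh,h'\rangle=0.
$$
So the periodic function $x\mapsto\langle T_xg_\alpha,g_\beta\rangle$ is compactly supported, and it belongs to $\cD$.
It is the Fourier transform of the integrable function $\widehat g_\alpha\overline{\widehat g_\beta}$, and the theorem
follows. $\Diamond$

\medskip
{\bf Proof of Theorems~\ref{t1} and~\ref{t2}.} Put $g_{j\nu}=D^j\psi_\nu$. The basis consists of the functions
$T_bg_{j\nu}$ with $b\in a^j\Lambda_\nu$. Choose $m,l\ge1$ so that every $\psi_\nu$ belongs to $V_m$ and every
$\Lambda_\nu$ meets all cosets of $a^{-l}\Z_p$.

Let $j\ge i+m+l$ and $b'\in a^i\Lambda_\mu$. The function $x\mapsto\langle T_xg_{j\nu},g_{i\mu}\rangle$ is constant on
the cosets of $a^{i+m}\Z_p$. It vanishes on the set $a^j\Lambda_\nu-b'$, which meets all these cosets. Hence it
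vanishes identically, that is,
\begin{equation}
\label{disj}
\widehat g_{j\nu}\overline{\widehat g_{i\mu}}=0\quad\text{a.e.\ whenever}\quad|i-j|\ge m+l.
\end{equation}
Thus Theorem~\ref{t3} applies, and all the products $\widehat g_{j\nu}\overline{\widehat g_{i\mu}}$ coincide a.e. with
test functions.

In particular, $|\widehat\psi_\nu|$ is a.e. constant near the origin. This constant is zero by~\eqref{disj}, applied to
$\psi_\nu$ and $D^{m+l}\psi_\nu$. So each $\widehat\psi_\nu$ is supported in a compact subset of $\Q_p\setminus\{0\}$.

Let $S=a^{-1}\Z_p\setminus\Z_p$. The sets $a^jS$, $j\in\Z$, form a partition of $\Q_p\setminus\{0\}$. Only finitely
many of the functions $\widehat g_{j\nu}(\xi)=q^{-j/2}\widehat\psi_\nu(a^j\xi)$ are non-zero on $S$. Divide $S$ into
finitely many balls, on each of which all the products $\widehat g_{j\nu}\overline{\widehat g_{i\mu}}$ are a.e.
constant. By completeness, on each ball some $|\widehat g_{i\mu}|$ is a non-zero constant. Set
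$u=\widehat g_{i\mu}/|\widehat g_{i\mu}|$ on that ball, and extend $u$ from $S$ by the rule $u(a\xi)=u(\xi)$.

Then $u$ is a multiplier. Each function $\overline u\,\widehat\psi_\nu$ is, up to a null set, locally constant on every
$a^jS$, and it vanishes on all but finitely many of these sets. So the $M_u^{-1}\psi_\nu$ are test functions with zero
integral. If the $\psi_\nu$ are compactly supported, they are such functions themselves, and we take $u=1$ instead.

The unitary operator $M_u$ commutes with $D$ and with translations. Hence the pairs
$(M_u^{-1}\psi_\nu,\Lambda_\nu)$ generate an ONWB. By statement (1) of Proposition~\ref{p2}, a chain joins this
collection to $\Theta$. Applying $M_u$ to the chain, we join $\Psi$ to $\Theta_u$. This proves Theorem~\ref{t1}.
A complete set of representatives of $\Q_p/\Z_p$ is relatively dense, so Theorem~\ref{t2} follows from statement (2) of
the same proposition. $\Diamond$

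\medskip
{\bf Proof of Theorem~\ref{t4}.} Suppose that the Fourier transforms of all wavelets of a collection are supported in
compact subsets of $\Q_p\setminus\{0\}$. Wavelet equivalence preserves this property, and every $\Theta_u$ has it. For
(1) and (2) it is therefore enough to find bases without it.

(1) We transfer Alpert's piecewise linear multiwavelets~\cite{A} to $\Q_p$ by the digit-reversing map that was used
in~\cite{K} for the Haar basis. For $x=\sum_{i\ge0}x_ip^i$ with digits $x_i\in\{0,\dots,p-1\}$, put
$\rho(x)=\sum_{i\ge0}x_ip^{-i-1}$. Let $\rho=0$ outside $\Z_p$, and let $F$ be the span of $1_{\Z_p}$ and $\rho$. Since
$\rho(k+py)=(k+\rho(y))/p$ for $y\in\Z_p$ and $k=0,\dots,p-1$, we have
$$
F\subset F_1:=\bigoplus_{k=0}^{p-1}T_kDF.
$$
Put $Z=\bigoplus_{c\in I_p}T_cF$. Then $DZ=\bigoplus_{c\in I_p}T_cF_1\supset Z$. The union of the spaces $D^jZ$ is dense,
because $V_0\subset Z$. Their intersection is trivial, because $\|f\|_\infty\le Cp^{j/2}\|f\|_2$ on $D^jZ$ with $C$
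independent of $j$. So any orthonormal basis of $F_1\ominus F$, with the translation set $I_p$, generates an ONWB. If
all its wavelets belonged to some $V_m$, we would have $\rho\in Z\subset V_m$. But $\rho$ is not a.e. constant on any
ball in $\Z_p$.

(2) Let $c_k$ be the Taylor coefficients of $(2w-1)/(2-w)$ at zero; none of them vanishes. Put
$$
\psi=\sum_{k\ge0}c_kD^{-k}\theta_1\in V_1.
$$
The function $(2w-1)/(2-w)$ is unimodular on the unit circle. Hence the $D^j\psi$, $j\in\Z$, form an orthonormal basis
of the closed span of the $D^j\theta_1$. In $\Theta$, replace the pair $(\theta_1,I_p)$ by
$(\theta_1,I_p\setminus\{0\})$ and $(\psi,\{0\})$. The new collection generates an ONWB, and $\widehat\psi$ does not
vanish in any neighbourhood of the origin.

(3) We use sheared cubes as spectral sets; compare the remarks on higher dimensions in~\cite{FFLS}. Take a measurable
set $A_0\subset\Z_p^\times$ that does not coincide a.e. with a compact open set, and put $A=\bigcup_{j\in\Z}p^jA_0$. The
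map
$$
\tau(\xi_1,\xi_2)=\big(\xi_1+p^{-1}\xi_21_A(\xi_2),\ \xi_2\big)
$$
is a bijection of $\Q_p^2$ that commutes with multiplication by $p$. Consider the bounded sets
$$
\Omega_s=\tau(p^{-1}s+\Z_p^2),\qquad s\in\{0,\dots,p-1\}^2,\quad s\ne0.
$$
Their dilates $p^j\Omega_s$, $j\in\Z$, form a partition of $\Q_p^2\setminus\{0\}$. The projection of $\Omega_s$ to the
second axis is a unit ball, and so is each non-empty section $\xi_2=\mathrm{const}$. By Fubini's theorem, the characters
$\chi(c_1\xi_1+c_2\xi_2)$, $c\in I_p^2$, form an orthonormal basis of $L_2(\Omega_s)$. Hence the functions $\psi_s$ with
$\widehat\psi_s=1_{\Omega_s}$ generate an ONWB. For $s=(1,0)$, on the set $(p^{-1}+\Z_p)\times\Z_p^\times$ we have
$|\widehat\psi_s(\xi)|=1-1_{A_0}(\xi_2)$. So $|\widehat\psi_s|$ does not coincide a.e. with a test function. $\Diamond$

\end{document}
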